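\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sour}{\mathop{\boldsymbol s}\nolimits}
\newcommand{\ran}{\mathop{\boldsymbol r}\nolimits}
\newcommand{\inv}{^{-1}}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\numberwithin{equation}{section}

\title[Homological dimension of ample groupoids]{A geometric characterization of the homological dimension of ample groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J05, 22A22, 55M30}

\begin{document}

\begin{abstract}
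Steinberg identified the ample groupoids of homological dimension zero as the AF groupoids. We extend his theorem to higher dimensions. For $n\neq 1$, an ample groupoid has homological dimension at most $n$ if and only if each of its principal bundles over a compact space is pulled back from a compact space of dimension at most $n$. We also construct a second countable Hausdorff counterexample for $n=1$, so the range of dimensions is exact.
\end{abstract}

\maketitle

\section{Introduction}
The homological dimension $\hd\G$ of an ample groupoid $\G$ is the supremum of the degrees in which $\G$ has nonzero homology with coefficients in some module. Steinberg~\cite[Theorem~A]{AF} proved that $\hd\G=0$ exactly when $\G$ is AF, that is, a directed union of compact open principal subgroupoids. We ask what takes the place of the AF property in other dimensions.

One candidate is dynamic asymptotic dimension~\cite{GWY}. B\"onicke, Dell'Aiera, Gabe and Willett~\cite{BDGW} showed that the homology of a principal $\sigma$-compact ample groupoid vanishes above this dimension. There is no converse, however. A free action of a nonabelian free group on the Cantor set with an invariant probability measure has homological dimension one and, being nonamenable, infinite dynamic asymptotic dimension.

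Our answer is in terms of principal bundles. Throughout, compact spaces are Hausdorff and dimension means covering dimension. The groupoid need not be Hausdorff, principal or second countable.

\begin{theorema}
Let $\G$ be an ample groupoid and let $n\geq 0$, $n\neq 1$. The following are equivalent.
\begin{enumerate}
\item $\hd\G\leq n$.
\item Every principal $\G$-bundle over a compact space is a pullback of a principal $\G$-bundle over a compact space of dimension at most $n$.
\item For every principal $\G$-bundle over a compact space, the base is covered by $n+1$ open sets over which the bundle is trivial.
\end{enumerate}
For $n=0$, these conditions hold if and only if $\G$ is AF.
\end{theorema}

The substance of the case $n=0$ is Steinberg's theorem, which we use. For $n=1$ we still have $(2)\Rightarrow(3)\Rightarrow(1)$, but the equivalence fails.

\begin{theoremb}
There is a second countable Hausdorff ample groupoid $\G$ with compact unit space and $\hd\G=1$ that has a principal bundle whose compact base cannot be covered by two trivializing open sets.
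\end{theoremb}

Homological dimension one can nevertheless be recognized from bundles after taking a product with the group $\Z$.

\begin{corc}
An ample groupoid $\G$ satisfies $\hd\G\leq 1$ if and only if every principal $(\G\times\Z)$-bundle over a compact space is pulled back from a compact space of dimension at most $2$.
\end{corc}

For a discrete group, the excluded case $n=1$ amounts to Bieri's question whether groups of homological dimension one are locally free; see~\cite{KLL,BK}. Theorem~B refutes this form of the statement for ample groupoids, but has no bearing on groups. Its proof uses isotropy, and we do not decide the case $n=1$ for principal groupoids. There are positive results on the stronger condition of \emph{cohomological} dimension one. Steinberg~\cite{partial} established it for semi-saturated partial actions of free groups, and Ishikura~\cite{Ishikura} showed that a Borel graph of bounded degree satisfying it is Lipschitz equivalent to an acyclic Borel graph.

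Theorem~A is a homological counterpart of the theorem of Eilenberg and Ganea~\cite{EG}, and condition~(3) is a bound on the genus in the sense of Schwarz~\cite{Schwarz}. The use of obstruction theory goes back to these papers; see also~\cite{DKR} for dimension two and~\cite{macro} for a large-scale version. Semi-simplicial $\G$-spaces were applied to groupoid homology in~\cite{BDGW}. In our setting the obstructions need not vanish globally, but flatness makes them vanish on compact pieces. The complexes behind Theorem~B are built by repeatedly replacing cells, as for Pontryagin's surfaces and Dranishnikov's examples in~\cite{asdim}. They are assembled into a groupoid by a variant of the construction of Skandalis, Tu and Yu~\cite{STY}.

Section~2 contains preliminaries on bundles and sheaves. Section~3 introduces free complexes and relates them to bundles and to homology. Theorem~A and Corollary~C are proved in Section~4, and Theorem~B in Section~5.

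\section{Ample groupoids and their bundles}
Let $\G$ be an ample groupoid. Thus the source and range maps $\sour,\ran$ are local homeomorphisms onto the unit space $X=\G^0$, which is locally compact, Hausdorff and totally disconnected. We write $\G_U=\sour\inv(U)$ and $\G^x=\ran\inv(x)$.

A \emph{$\G$-space} is a space with a continuous anchor map to $X$ and a continuous left action of $\G$. A \emph{$\G$-map} is a continuous equivariant map over $X$. We view $\G$ and $\G_U$ as $\G$-spaces with anchor $\ran$.

A $\G$-space $B$ is \emph{trivial} if there is a $\G$-map $h\colon B\to\G$. In this case $b\mapsto h(b)\inv b$ identifies the orbit space with $Z=h\inv(X)$, and $B\cong\G\times_XZ$. Hence $\G$-maps out of $B$ correspond, by restriction, to continuous maps out of $Z$ over $X$.

A \emph{principal $\G$-bundle} is a $\G$-space covered by trivial invariant open subspaces. Its \emph{genus} is the least size of such a cover, and its \emph{base} is its orbit space. A $\G$-map $B\to B'$ of principal bundles is the same as an identification of $B$ with a pullback of $B'$. If one exists, then the genus of $B$ is at most that of $B'$.

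\begin{Lemma}\label{l:genus}
A principal bundle over a compact space of dimension at most $n$ has genus at most $n+1$.
\end{Lemma}
\begin{proof}
Choose a partition of unity $(\varphi_i)$ subordinate to a finite trivializing open cover of multiplicity at most $n+1$. For a nonempty set $S$ of indices, let $O_S$ be the open set on which each $\varphi_i$ with $i\in S$ is positive and exceeds each $\varphi_j$ with $j\notin S$. The bundle is trivial over $O_S$. The $O_S$ with $|S|=k$ are pairwise disjoint, so the bundle is trivial over their union. These unions, for $1\leq k\leq n+1$, cover the base.
\end{proof}

A \emph{$\G$-sheaf} is a $\G$-space $T$ whose anchor is a local homeomorphism. Its stalks $T_x$ are discrete, and $\G$-maps between $\G$-sheaves are local homeomorphisms. A $\G$-sheaf is \emph{free} if it is given as a disjoint union of sheaves $\G_U$ with $U\subseteq X$ compact open. We call these its \emph{summands}. Since $\G$-maps $\G_U\to T$ are sections of $T$ over $U$, every $\G$-sheaf is a quotient of a free one.

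\begin{Lemma}\label{l:lift}
Let $B$ be a trivial $\G$-space with compact orbit space, for instance a finite disjoint union of sheaves $\G_U$ with $U$ compact open. Let $f\colon B\to T$ be a $\G$-map to a $\G$-sheaf. Then $f$ lifts along every surjective $\G$-map $T'\to T$ of $\G$-sheaves. If $T$ is free, then $f(B)$ meets only finitely many summands.
\end{Lemma}
\begin{proof}
Write $B=\G\times_XZ$ with $Z$ compact. As $X$ is totally disconnected and stalks are discrete, $f|_Z$ is constant on connected components. It therefore factors through the space of components of $Z$, which is compact and totally disconnected. The resulting map lifts locally to $T'$, and hence lifts on each member of a finite clopen partition. Extend this lift equivariantly. The last assertion follows from compactness of $Z$.
\end{proof}

Taking compactly supported sections is an equivalence from $\G$-sheaves of abelian groups to unitary left modules over the convolution ring $\Z\G$~\cite{sheaves}. We identify the two categories; exactness can then be checked on stalks. The constant sheaf $\Z$ is the trivial module $\Z X$. For a $\G$-sheaf $T$, let $\Z[T]$ be the sheaf whose stalks are the free abelian groups on the $T_x$. Then $\Z[\G_U]=\Z\G1_U$ is finitely generated and projective for $U$ compact open.

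Inversion interchanges left and right modules, so $\hd\G$ is the flat dimension of the left module $\Z X$. We use the following criterion of Villamayor~\cite[Theorem~4.23]{Lam}. It applies because $\Z\G$ has local units, so that adjoining an identity affects neither flatness nor projectivity of unitary modules.

\begin{Lemma}\label{l:flat}
Let $K$ be a submodule of a projective module $F$. Then $F/K$ is flat if and only if every finite subset of $K$ is fixed pointwise by some homomorphism $F\to K$.
\end{Lemma}

\section{Free complexes and homology}
A \emph{$\G$-complex} $P$ is a semi-simplicial $\G$-sheaf. It consists of $\G$-sheaves $P_k$, $k\geq0$, and $\G$-maps $d_0,\ldots,d_k\colon P_k\to P_{k-1}$ with $d_id_j=d_{j-1}d_i$ for $i<j$. Each stalk $P_x$ is a semi-simplicial set, whose realization $|P_x|$ is a CW complex. We write $P^{(k)}$ for the $k$-skeleton and $C_\bullet(P)$ for the chain complex with $C_k(P)=\Z[P_k]$.

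We call $P$ \emph{free} if each $P_k$ is free, and \emph{finite free} if in addition there are finitely many summands in all. Subcomplexes of a free complex are always taken to be unions of summands. By Lemma~\ref{l:lift}, a free complex is the directed union of its finite subcomplexes. For $P$ finite free, the realization $|P|$ is the usual quotient of $\bigsqcup_kP_k\times\Delta^k$. It is a $\G$-space.

\begin{Prop}\label{p:realize}
If $P$ is finite free of dimension at most $n$, then $|P|$ is a principal bundle over a compact space of dimension at most $n$.
\end{Prop}
\begin{proof}
The spaces $Z_k=\G\backslash P_k$ are compact and totally disconnected. The orbit space of $|P|$ is obtained by successively attaching $Z_k\times\Delta^k$ along $Z_k\times\partial\Delta^k$, for $k\leq n$, so it is compact. It is a countable union of closed subspaces homeomorphic to the $Z_k\times\Delta^k$. By the countable sum theorem it has dimension at most $n$.

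Let $O_k\subseteq|P|$ consist of the points $[\sigma,t]$ for which some $k+1$ coordinates of $t$ are positive and exceed all the remaining ones. These invariant open sets cover $|P|$. Sending such a point to the face of $\sigma$ given by those coordinates is a $\G$-map $O_k\to P_k$. Since $P_k$ maps to $\G$, the space $O_k$ is trivial.
\end{proof}

We now construct a free complex $E$ by induction on skeleta. Put $M_0=X$. For $k\geq1$, let $M_k$ be the $\G$-sheaf of tuples $(\sigma_0,\ldots,\sigma_k)$ in a common stalk of $E_{k-1}$, subject when $k\geq 2$ to $d_i\sigma_j=d_{j-1}\sigma_i$ for $i<j$. Choose a surjection $E_k\to M_k$ from a free sheaf. For $k\geq1$, its coordinates are the face maps.

Each $E_x$ is nonempty, and every boundary of a simplex in it can be filled. Hence the inclusion of any finite subcomplex of $E_x$ extends over the cone on that subcomplex, one simplex at a time. It follows that $|E_x|$ is contractible. In particular, $C_\bullet(E)$ is a projective resolution of $\Z X$.

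\begin{Prop}\label{p:classify}
Every principal bundle $B$ with compact base admits a $\G$-map to $|P|$ for some finite subcomplex $P\subseteq E$.
\end{Prop}
\begin{proof}
Take a partition of unity $\varphi_1,\ldots,\varphi_m$ on the base whose closed supports lie in trivializing open sets. For $S=\{s_0<\cdots<s_k\}$, let $B_S$ be the part of $B$ over $\bigcap_{i\in S}\operatorname{supp}\varphi_i$. This is a trivial $\G$-space with compact orbit space. Applying Lemma~\ref{l:lift} to $E_k\to M_k$, we inductively obtain $\G$-maps $f_S\colon B_S\to E_k$ with $d_jf_S=f_{S\setminus\{s_j\}}$ on $B_S$. Their images lie in a finite subcomplex $P$.

On the closed subset of $B_S$ where all $\varphi_i$ with $i\notin S$ vanish, put
\[f(b)=[f_S(b),(\varphi_i(b))_{i\in S}]\in|P|.\]
These finitely many closed sets cover $B$, and the definitions agree on overlaps.
\end{proof}

The next lemma expresses a bound on the genus combinatorially. It is used for both theorems. Note that the barycentric subdivision of a finite free complex is finite free.

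\begin{Lemma}\label{l:colour}
Suppose that $P$ is finite free and $|P|$ has genus at most $n+1$. Then there are an iterated barycentric subdivision $P'$ of $P$, an invariant locally constant function $\kappa\colon P'_0\to\{0,\ldots,n\}$ and a $\G$-map $h\colon P_0'\to\G$ with the following property: if $y,y'$ are vertices of a simplex of $P'$ and $\kappa(y)=\kappa(y')$, then $h(y)=h(y')$.
\end{Lemma}
\begin{proof}
Cover the base $Z$ by open sets $O_0,\ldots,O_n$ whose preimages admit $\G$-maps $h_0,\ldots,h_n$ to $\G$. The maps $(\G\backslash P_k)\times\Delta^k\to Z$ are uniformly continuous. By the Lebesgue covering lemma for compact spaces, there is a subdivision $P'$ in which the closed star of each vertex, taken in its stalk, maps into some $O_i$.

For fixed $i$, the orbits of simplices that do not map into $O_i$ form a compact subset of $\bigsqcup_k\G\backslash P'_k$. Hence the vertices whose closed stars map into $O_i$ form an open subset of $\G\backslash P_0'$. Refine this open cover to a clopen partition. This gives $\kappa$ such that the closed star of $y$ maps into $O_{\kappa(y)}$. Put $h(y)=h_{\kappa(y)}(y)$. If a simplex of $P'_x$ has a vertex with $\kappa(y)=i$, then $h_i$ maps the whole simplex continuously to the discrete space $\G^x$, and so is constant on it.
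\end{proof}

Homological dimension enters through the following lemma. It is important that $P^+$ does not depend on the coefficients.

\begin{Lemma}\label{l:vanish}
Let $m>\hd\G$ and let $P\subseteq E$ be a finite subcomplex. There is a finite subcomplex $P^+\supseteq P$ such that, for every unitary module $M$, every cocycle $C_m(P^+)\to M$ restricts to a coboundary on $P$.
\end{Lemma}
\begin{proof}
The syzygy $C_{m-1}(E)/\partial C_m(E)$ is flat, since $m-1\geq\hd\G$. By Lemma~\ref{l:flat}, some homomorphism $\varphi\colon C_{m-1}(E)\to\partial C_m(E)$ fixes the finitely generated submodule $\partial C_m(P)$. By projectivity, there is $s\colon C_{m-1}(P)\to C_m(E)$ with $\partial s=\varphi$. Then $\partial(1-s\partial)=0$ on $C_m(P)$, and so $1-s\partial=\partial u$ for some $u\colon C_m(P)\to C_{m+1}(E)$. The images of $s$ and $u$ are finitely generated, so they lie in $C_\bullet(P^+)$ for some finite $P^+\supseteq P$. A cocycle $o$ on $P^+$ satisfies $o\partial u=0$, and therefore $o=(os)\partial$ on $C_m(P)$.
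\end{proof}

\section{Proof of Theorem~A}
We first set up obstruction theory in families. Let $T$ be a free $\G$-complex and $K$ a compact polyhedron. Let $\Map(K,T)$ be the disjoint union, over $x\in X$, of the sets of continuous maps $K\to|T_x|$. Suppose that $L$ is a finite semi-simplicial set, $U\subseteq X$ is open, $\lambda\colon U\times L\to T|_U$ is a map of semi-simplicial sheaves, and $\alpha\colon K\to|L|$ is continuous. We call $y\mapsto|\lambda_y|\circ\alpha$ a \emph{basic section} of $\Map(K,T)$.

A simplicial map $L\to T_x$ is given by finitely many germs satisfying finitely many equations. It therefore extends to such a $\lambda$, uniquely near $x$. As compact subsets of $|T_x|$ lie in finite subcomplexes, every element of $\Map(K,T)$ lies on a basic section. Two basic sections that agree at $x$ agree near $x$, because both factor through the extension of one sufficiently large finite subcomplex of $T_x$. Bisections of $\G$ carry basic sections to basic sections. Thus the basic sections make $\Map(K,T)$ a $\G$-sheaf.

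Precomposition gives $\G$-maps between these sheaves. If $K$ is a finite union of subpolyhedra $K_i$, then restriction to the fibre product of the $\Map(K_i,T)$ is an injective map of sheaves, hence an open embedding. So gluing of maps is continuous as well.

Suppose that all $|T_x|$ are simply connected. Homotopy is an open equivalence relation on $\Map(S^m,T)$, being the image of $\Map(S^m\times[0,1],T)$. The quotient is a $\G$-sheaf $\pi_m(T)$ with stalks $\pi_m(|T_x|)$. Its group operations are continuous, as one sees by representing pairs of classes by maps from $S^m\vee S^m$.

For $P$ finite free, a \emph{locally constant map} from $P$ to $T$ is a family of continuous maps $|P_x|\to|T_x|$ whose restrictions to simplices define $\G$-maps $P_k\to\Map(\Delta^k,T)$. On the compact set $U$ of each summand $\G_U$ of $P$, such a family is given by finitely many basic sections over compact open sets. It therefore defines a $\G$-map $|P|\to|Q|$ for some finite subcomplex $Q\subseteq T$.

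\begin{Prop}\label{p:compress}
If $n\geq2$ and $\hd\G\leq n$, then every finite subcomplex $P\subseteq E$ admits a locally constant map to $E^{(n)}$.
\end{Prop}
\begin{proof}
Put $T=E^{(n)}$. Its stalks are simply connected because $n\geq2$. We show by induction on $m\geq n$ that $P^{(m)}$ admits a locally constant map to $T$ for \emph{every} finite $P\subseteq E$. For $m=n$, take the inclusion.

Assume the statement for $m$, and let $P$ be given. Choose $P^+$ by Lemma~\ref{l:vanish} in degree $m+1$, and a locally constant map $f$ from $(P^+)^{(m)}$ to $T$. Restricting $f$ to boundaries of simplices gives a $\G$-map
\[o(f)\colon P^+_{m+1}\longrightarrow\pi_m(T).\]
On each stalk this is the classical obstruction cochain, for which we recall the following facts~\cite[Section~V.5]{Whitehead}. It is a cocycle. If $f'$ agrees with $f$ on the $(m-1)$-skeleton, then the difference cochain satisfies $\delta d(f,f')=o(f)-o(f')$, with a suitable sign convention. Finally, the value of $d(f,f')$ on an $m$-simplex can be prescribed arbitrarily by the choice of $f'$ on that simplex.

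By the choice of $P^+$, we have $o(f)|_P=\delta d$ for a $\G$-map $d\colon P_m\to\pi_m(T)$. Consider the pairs $(\sigma,\alpha)\in P_m\times_X\Map(\Delta^m,T)$ such that $\alpha$ agrees with $f|_\sigma$ on the boundary and their difference class is $d(\sigma)$. These conditions are equalities of maps of sheaves, so the pairs form a $\G$-sheaf. It surjects onto $P_m$, and Lemma~\ref{l:lift} provides an equivariant section. This section is a locally constant map $f'$ on $P^{(m)}$ with $o(f')=0$.

Now the pairs consisting of a simplex $\tau\in P_{m+1}$ and an extension of $f'|_{\partial\tau}$ over $\Delta^{m+1}$ form a $\G$-sheaf surjecting onto $P_{m+1}$. Another application of Lemma~\ref{l:lift} extends $f'$ over $P^{(m+1)}$. This completes the induction. Since $P$ is finite dimensional, the proposition follows.
\end{proof}

\begin{Prop}\label{p:converse}
Let $n\geq0$. If $|P|$ has genus at most $n+1$ for every finite $P\subseteq E$, then $\hd\G\leq n$.
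\end{Prop}
\begin{proof}
Let $R_\bullet$ be the homogeneous bar resolution of $\Z X$, so that the stalk of $R_k$ at $x$ is free abelian on $(\G^x)^{k+1}$. It is a flat resolution; see~\cite[Proposition~2.4]{Li} and~\cite[Section~3]{AF}. Choose a chain map $\theta\colon C_\bullet(E)\to R_\bullet$ over $\Z X$. Let $J$ be the $n$-dimensional $\G$-complex whose $k$-simplices over $x$ are the tuples
\[((i_0,g_0),\ldots,(i_k,g_k)),\qquad 0\leq i_0<\cdots<i_k\leq n,\quad g_0,\ldots,g_k\in\G^x.\]

Given a finite $P\subseteq E$, take $P'$, $\kappa$ and $h$ from Lemma~\ref{l:colour}. The map $(\kappa,h)$ sends the vertices of each simplex of $P'$ onto the vertices of a simplex of $J$. We get augmentation-preserving chain maps
\[C_\bullet(P)\longrightarrow C_\bullet(P')\longrightarrow C_\bullet(J)\longrightarrow R_\bullet.\]
The first is subdivision. The second sends a simplex to its oriented image, or to zero if two vertices are identified. The third forgets the indices. Since $C_\bullet(P)$ consists of projectives and $R_\bullet$ is a resolution, the composite is chain homotopic to the restriction of $\theta$.

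Let $N$ be a unitary right module and $k>n$. As $C_k(J)=0$, the map $\theta$ induces zero on $H_k(N\otimes_{\Z\G}C_\bullet(P))$. Passing to the direct limit over $P$, it induces zero on $H_k(N\otimes_{\Z\G}C_\bullet(E))=\Tor_k^{\Z\G}(N,\Z X)$. But $\theta$ is a map of flat resolutions, so this induced map is an isomorphism. Thus the Tor group vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~A]
For every $n\geq0$, Lemma~\ref{l:genus} gives $(2)\Rightarrow(3)$, and Propositions~\ref{p:realize} and~\ref{p:converse} give $(3)\Rightarrow(1)$.

Assume (1), and let $B$ be a principal bundle with compact base. Proposition~\ref{p:classify} gives a $\G$-map $B\to|P|$ with $P\subseteq E$ finite. If $n\geq2$, Proposition~\ref{p:compress} gives a $\G$-map $|P|\to|Q|$ with $Q$ finite free of dimension at most $n$. Then (2) follows from Proposition~\ref{p:realize}.

For $n=0$, condition (1) is equivalent to $\G$ being AF by~\cite[Theorem~A]{AF}. Let $h\colon P_0\to\G$ be the inclusion on each summand. The units $\sour(h(v))$ with $v\in P_0$ and the arrows $h(d_1e)\inv h(d_0e)$ with $e\in P_1$ form a compact set. So they lie in a compact open principal subgroupoid $\mathcal H$. There is a compact open set $Y\subseteq\mathcal H^0$ meeting each $\mathcal H$-orbit exactly once~\cite[proof of Theorem~3.6]{AF}. Let $u$ be the inverse of the homeomorphism $\ran\colon\mathcal H_Y\to\mathcal H^0$. The $\G$-map $v\mapsto h(v)u(\sour(h(v)))$ takes equal values at the two ends of every edge. It therefore extends to a $\G$-map $|P|\to\G_Y$. The base $Y$ of $\G_Y$ is totally disconnected, and so (2) holds.
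\end{proof}

\begin{proof}[Proof of Corollary~C]
The convolution ring of $\G\times\Z$ is $\Z\G[t,t\inv]$. Tensoring a resolution of $\Z X$ with the length one resolution for the group $\Z$ gives exact sequences
\[H_k(\G,M)\to H_k(\G\times\Z,M)\to H_{k-1}(\G,M)\xrightarrow{t-1}H_{k-1}(\G,M).\]
Thus $\hd\G\leq1$ implies $\hd(\G\times\Z)\leq2$. The converse follows by letting $t$ act trivially on $M$. Now apply Theorem~A with $n=2$.
\end{proof}

\section{Proof of Theorem~B}
The example rests on two properties of the word $[c,tct\inv]$. It lifts to the zero chain in every covering in which $c$ becomes trivial. On the other hand, it vanishes in a free group only if $c$ and $t$ generate a cyclic subgroup. The first property will give homological dimension one, and the second will bound the genus from below.

Fix a finite connected simplicial complex $D$ that is a union of triangles and contains a cycle $c$ of length three such that
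\[\pi_1(D)=\langle c,t\mid[c,tct\inv]\rangle.\]
For instance, triangulate the presentation complex and attach an annulus joining the first generator to a cycle of length three. Subdivide a triangle into $16$ congruent triangles. The central one is disjoint from the boundary. Remove its interior and glue in $D$ along $c$. The resulting complex $W$ deformation retracts onto $D$, and its outer boundary represents $c$.

Let $Y_0$ be a triangle, and obtain $Y_{n+1}$ from $Y_n$ by replacing every triangle with a copy of $W$. To specify the gluings, we fix an ordering of the vertices of each triangle of $Y_0$ and of $W$. Each $Y_n$ is a finite connected simplicial complex and a union of triangles.

The vertex degrees of the $Y_n$ are uniformly bounded. Indeed, a piece of an old edge lies in as many triangles as that edge did, and any other edge lies in as many as it does in $W$. So these numbers are bounded by some $a$. Old vertices keep their degrees, new vertices on old edges have degree at most $2+2a$, and the other vertices have the degrees they have in $W$.

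The $1$-skeleton of $Y_n$ contains a subdivision of that of $Y_m$ for $m\leq n$. For $j\leq n$, let $Y_{n,j}$ be obtained from $Y_n$ by attaching all triangles of $Y_{n-1},\ldots,Y_{n-j}$ along their boundaries. Put
\[\wh Y_n=Y_{n,n},\qquad\Lambda_n=\pi_1(\wh Y_n),\]
and let $Y_{n,j}=\wh Y_n$ for $j>n$. A triangle $\sigma$ of $Y_{n-j}$, together with everything descended from it, forms a copy $\wh\sigma$ of $\wh Y_j$. We call it a \emph{$j$-tile}. The spaces $Y_{n,j}$ and $\wh Y_n$ arise from $Y_{n-j}$ and $\wh Y_{n-j}$, respectively, by gluing on each $\wh\sigma$ along the disc $\sigma$. By van Kampen's theorem,
\begin{equation}\label{e:vk}
\pi_1(Y_{n,j})=\pi_1(Y_{n-j})*\Phi,\qquad\Lambda_n=\Lambda_{n-j}*\Phi,
\end{equation}
where $\Phi$ is the free product of the groups $\pi_1(\wh\sigma)\cong\Lambda_j$. As $\Lambda_1=\langle t\rangle\cong\Z$, all the $\Lambda_n$ are free.

Write $\wt Y_n$ for the preimage of $Y_n$ in the universal cover of $\wh Y_n$. Distances are measured in $1$-skeleta.

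\begin{Lemma}\label{l:short}
Suppose that $4^j>3r$. An edge loop of $Y_n$ that stays within distance $r$ of some vertex and is null-homotopic in $\wh Y_n$ is null-homotopic in $Y_{n,j}$.
\end{Lemma}
\begin{proof}
We may assume $j<n$. Map $Y_{m+1}$ simplicially to the subdivision of $Y_m$ by sending each copy of $D$ into the central triangle it replaced, fixing $c$. Composing gives a map $Y_n\to Y_{n-j}$. For a vertex $w$ of $Y_{n-j}$, let $\lambda_w$ be the pullback of the barycentric coordinate at $w$. Each step divides the maximal variation along an edge by at least four, so $\lambda_w$ varies by at most $4^{-j}$ along an edge of $Y_n$. Also, $\lambda_w$ vanishes on $Y_n\cap\wh\sigma$ unless $w\in\sigma$.

At the given vertex, some $\lambda_w$ is at least $1/3$. Hence $\lambda_w$ is positive along the loop. So the loop lies in the union $N\subseteq Y_{n,j}$ of the tiles $\wh\sigma$ with $w\in\sigma$. The closed star of $w$ in $Y_{n-j}$ is contractible, and therefore $\pi_1(N)$ is the free product of the fundamental groups of these tiles. By \eqref{e:vk} it injects into $\Lambda_n$. Thus the loop is null-homotopic in $N$.
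\end{proof}

\begin{Lemma}\label{l:operators}
For every $r$ there are a constant $b$ and $\Lambda_n$-equivariant homomorphisms $\psi_n\colon C_1(\wt Y_n)\to C_1(\wt Y_n)$, for $n\geq0$, such that:
\begin{enumerate}
\item $\partial\psi_n=\partial$;
\item $\psi_n$ kills every cycle supported in a ball of radius $r$;
\item for each edge $e$, the chain $\psi_n(e)$ is supported within distance $b$ of $e$ and has coefficients of absolute value at most $b$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix $j$ with $4^j>3r$. A cycle in a ball is a sum of edge loops in that ball. So by Lemma~\ref{l:short}, condition (2) holds provided that $\psi_n$ kills the boundaries of all lifts of $2$-cells of $Y_{n,j}$.

Suppose first that $n\leq j$. Since $\Lambda_n$ is free, the kernel $\partial C_1(\wt Y_n)$ of the augmentation is a projective $\Z\Lambda_n$-module. Hence the cycles form a direct summand of $C_1(\wt Y_n)$. Let $\psi_n$ be a projection with this summand as kernel.

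Next let $n=j+1$. Put $A=Y_{j+1,j}$ and $\Lambda=\Lambda_{j+1}$, and let $S\subseteq A$ be the boundary circle of $Y_0$. Tildes denote preimages in the universal cover of $\wh Y_{j+1}$. By \eqref{e:vk},
\[\pi_1(A)=\langle c,t,t_1,\ldots,t_k\mid[c,tct\inv]\rangle,\]
where $c$ is represented by $S$, and $\Lambda$ is the quotient obtained by killing $c$. Let $K$ be the presentation complex. Choose a map $K\to A$ that induces this isomorphism and takes the circle $c$ homeomorphically onto $S$. The induced map of $\Lambda$-covers is an isomorphism on $\pi_1$, and hence on $H_1$. By the five lemma, it is also an isomorphism on $H_1$ relative to the preimages of the circles.

In the cover of $K$, each $2$-cell is attached along a commutator of two closed paths, so its cellular boundary is zero. We conclude that $H_1(\wt S)\to H_1(\wt A)$ is injective and that $H_1(\wt A,\wt S)\cong(\Z\Lambda)^{k+1}$. Put $N=\partial C_2(\wt A)$. Injectivity gives $N\cap C_1(\wt S)=0$. In the exact sequence
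\[0\to H_1(\wt A,\wt S)\to C_1(\wt A)/(N\oplus C_1(\wt S))\to C_0(\wt A,\wt S)\to0,\]
the outer modules are free. So the middle one is free, and
\[C_1(\wt Y_{j+1})=C_1(\wt A)=N\oplus C_1(\wt S)\oplus L\]
for some submodule $L$. Let $\psi_{j+1}$ be the projection onto the last two summands. It satisfies (1), kills $N$, and fixes every edge over $S$.

Finally, let $n>j+1$. By \eqref{e:vk}, each $(j+1)$-tile is $\pi_1$-injective in $\wh Y_n$. Its preimage in the universal cover is therefore a disjoint union of copies of the universal cover of $\wh Y_{j+1}$, each identified up to a deck transformation. Define $\psi_n$ to be $\psi_{j+1}$ on each copy. An edge belonging to two copies lies over the boundary circles of both tiles, where both maps are the identity. So $\psi_n$ is well defined, equivariant, and satisfies (1). Every $2$-cell of $Y_{n,j}$ lies in one of the copies of $A$, which gives (2).

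Only finitely many orbits of edges occur for $n\leq j+1$, so (3) holds there for some $b$. By construction the same $b$ works for all larger $n$.
\end{proof}

The next lemma shows that these homomorphisms have no counterpart for fundamental groups.

\begin{Lemma}\label{l:rigid}
If $j<n$, then the natural map $\pi_1(Y_n)\to\pi_1(Y_{n,j})$ does not factor through a free group.
\end{Lemma}
\begin{proof}
Suppose that it factors through $\rho\colon\pi_1(Y_n)\to F$ with $F$ free. Then there is $\eta\colon F\to\Lambda_n$ such that $\eta\rho$ is the natural map. We show by induction on $i\leq n$ that $\rho$ descends to the quotient $\pi_1(Y_{n,i})$. This is clear for $i=0$.

Assume it for some $i<n$. The complex $Y_{n,i+1}$ is obtained from $Y_{n,i}$ by filling the outer boundaries of the copies of $W$ that make up $Y_{n-i}$. Such a copy gives elements $c,t\in\pi_1(Y_{n,i})$ with $[c,tct\inv]=1$. In $\Lambda_n$ the element $c$ is trivial, whereas $t$ has infinite order by \eqref{e:vk}. Two elements of a free group satisfying a nontrivial relation generate a cyclic group, so $\langle\rho(c),\rho(t)\rangle$ is cyclic. As $\eta\rho(t)$ has infinite order, $\eta$ is injective on this group. Hence $\rho(c)=1$, and the induction is complete.

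In particular, $\rho$ kills the boundary of $Y_0$. This loop is then trivial in $\pi_1(Y_{n,j})$, and hence in $\pi_1(Y_{n,n-1})$. But by \eqref{e:vk} it represents $c$ in the free factor $\pi_1(W)$ of the latter group, and $c$ is nontrivial even in $H_1(W)$.
\end{proof}

We can now define the groupoid. Let $V_n$ be the vertex set of $Y_n$. Let $\Gamma$ be the disjoint union of the fundamental groupoids of the $\wh Y_n$ on the sets $V_n$. It is a countable groupoid with unit space $V=\bigsqcup_nV_n$. For $v\in V_n$, we identify $\Gamma^v$ with the vertex set of $\wt Y_n$ and the isotropy group at $v$ with $\Lambda_n$. Order each $V_n$ linearly, and let $\mathcal E\subseteq\Gamma$ be the set of edges $e$ of the $Y_n$, oriented so that $\ran(e)<\sour(e)$.

Call a subset of $\Gamma$ \emph{bounded} if word length with respect to $\mathcal E$ is bounded on it. By the degree bound, $\sour$ and $\ran$ are boundedly finite-to-one on such a set. A greedy colouring therefore partitions it into finitely many bisections. Write $\mathcal E=A_1\sqcup\cdots\sqcup A_d$ in this way. For $g\in\Gamma$ with $\sour(g)\in\ran(A_p)$, let $[g,p]$ denote the edge from $g$ to $ge$, where $e\in A_p$.

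By equivariance, the maps $\psi_n$ that Lemma~\ref{l:operators} provides for a given $r\in\mathbb N$ have the form
\[\psi_n[g,p]=\sum_{q=1}^d\ \sum_{\ran(\gamma)=\sour(g)}k^r_{pq}(\gamma)\,[g\gamma,q].\]
Here $k^r_{pq}\colon\Gamma\to\Z$ is supported on $\ran(A_p)\,\Gamma\,\ran(A_q)$. By condition (3) of that lemma, it has bounded support and takes finitely many values.

Choose a countable family $\mathcal B$ of bounded subsets of $\Gamma$ such that:
\begin{itemize}
\item $\mathcal B$ contains $V$, all singletons, the $A_p$, and the nonzero level sets of all the $k^r_{pq}$;
\item $\mathcal B$ is closed under finite unions, differences, products and inverses;
\item each member of $\mathcal B$ is a finite union of bisections belonging to $\mathcal B$.
\end{itemize}
Such a family is obtained from the listed sets in countably many steps. Its bisections form a Boolean inverse monoid with meets. Let $\G$ be the groupoid of ultrafilters of this monoid. By noncommutative Stone duality~\cite{Lawson}, $\G$ is a Hausdorff ample groupoid with compact unit space, and there is a bijection $A\mapsto\overline A$ from $\mathcal B$ to the compact open subsets of $\G$ preserving Boolean operations, products and inverses. In particular, $\G$ is second countable. The singletons embed $\Gamma$ as a dense subgroupoid. Moreover $\G^v=\Gamma^v$ for $v\in V$, since $vA$ is finite for every $A\in\mathcal B$.

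Define a $2$-dimensional $\G$-complex $P$ by
\[(P_k)_x=\{(g_0,\ldots,g_k)\in(\G^x)^{k+1}\mid g_i\inv g_j\in\overline{\mathcal E}\text{ for }i<j\},\qquad k=0,1,2,\]
with face maps deleting coordinates. The tuples in which $g_0$ is a unit form a compact space mapping to $X$ by a local homeomorphism. This space is a finite disjoint union of sections over compact open sets, so $P$ is finite free. For $v\in V_n$, the stalk $|P_v|$ contains $\wt Y_n$ and has the same $1$-skeleton.

\begin{Prop}\label{p:hd}
The groupoid $\G$ has homological dimension at most one.
\end{Prop}
\begin{proof}
Since the members of $\mathcal B$ are bounded, $\overline{\mathcal E}$ generates $\G$ over its unit space. Hence all stalks of $P$ are connected, and
\[C_1(P)\xrightarrow{\ \partial\ }\Z\G\longrightarrow\Z X\longrightarrow0\]
is exact. It suffices to show that $C_1(P)/\ker\partial$ is flat.

We have $C_1(P)=\bigoplus_p\Z\G1_{U_p}$ with $U_p=\ran(\overline{A_p})$. By the choice of $\mathcal B$, each $k^r_{pq}$ extends to an element of $1_{U_p}\Z\G1_{U_q}$. Right multiplication by the matrix $(k^r_{pq})$ is an endomorphism $\Psi_r$ of $C_1(P)$. It induces $\psi_n$ on the stalk at each $v\in V_n$. Elements of $\Z\G$ are continuous functions, and so are determined by their values on $\Gamma$. It follows that $\partial\Psi_r=\partial$.

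Let a finite subset of $\ker\partial$ be given. Its elements have compact support. Thus there is $r$ such that, for every $v\in V$, their stalks at $v$ are cycles supported in the ball of radius $r$ about the vertex $v\in\Gamma^v$. Then $\Psi_r$ kills these elements. So $1-\Psi_r$ maps $C_1(P)$ to $\ker\partial$ and fixes the given subset. Lemma~\ref{l:flat} completes the proof.
\end{proof}

\begin{Prop}\label{p:three}
The principal bundle $|P|$ has genus three.
\end{Prop}
\begin{proof}
The genus is at most three by Proposition~\ref{p:realize} and Lemma~\ref{l:genus}. Suppose that it is at most two, and take $P'$, $\kappa\colon P_0'\to\{0,1\}$ and $h$ from Lemma~\ref{l:colour}. Consider the arrows $g\inv h(y)$, where $y\in P_0'$ and $g$ is a vertex of the smallest simplex of $P$ containing $y$. They form a compact subset of $\G$, because $h$ is equivariant and $P'$ is finite free. Hence there is a constant $r$ with the following property. For all $n$ and $v\in V_n$, and all such $y$ and $g$ in the stalk at $v$, the distance from $g$ to $h(y)$ in $\wt Y_n$ is at most $r$.

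Choose $j$ with $4^j>3(2r+1)$, and fix $n>j$ and $v\in V_n$. Let $J$ be the bipartite graph on $\{0,1\}\times\Gamma^v$ in which $(0,g)$ and $(1,g')$ are adjacent when $g$ and $g'$ are at distance at most $2r$. Then $(\kappa,h)$ is a $\Lambda_n$-equivariant simplicial map from a subdivision of $\wt Y_n$ to $J$. Since $\Lambda_n$ acts freely on $J$, there is an equivariant map $J\to\wt Y_n^{(1)}$ sending $(i,g)$ to $g$ and edges to geodesics. The composite
\[f\colon\wt Y_n\longrightarrow\wt Y_n^{(1)}\]
sends each edge into the ball of radius $2r+1$ about either of its ends. It descends to a map $\bar f\colon Y_n\to Y_n^{(1)}$.

Join each vertex $g$ of $\wt Y_n$ to $f(g)$ by a geodesic, equivariantly. An edge $e$, its image $f(e)$, and the two joining paths form a loop in a ball of radius $2r+1$. By Lemma~\ref{l:short}, the projection of this loop is null-homotopic in $Y_{n,j}$. Thus the restriction of $\bar f$ to $Y_n^{(1)}$ is homotopic in $Y_{n,j}$ to the inclusion. Up to a change of base point, the natural map $\pi_1(Y_n)\to\pi_1(Y_{n,j})$ is therefore the composite
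\[\pi_1(Y_n)\xrightarrow{\ \bar f_*\ }\pi_1(Y_n^{(1)})\longrightarrow\pi_1(Y_{n,j}).\]
The middle group is free, contradicting Lemma~\ref{l:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The bundle $|P|$ has compact base by Proposition~\ref{p:realize} and genus three by Proposition~\ref{p:three}. Proposition~\ref{p:hd} gives $\hd\G\leq1$, and the case $n=0$ of Theorem~A rules out $\hd\G=0$.
\end{proof}

\end{document}
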